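# Sharp comparisons between the k-fold Lovász theta numbers, and the case of equality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three semidefinite bounds for the largest $k$-colourable induced subgraph are known to satisfy $\vartheta(G\square K_k)\le\theta_k(G)\le\vartheta_k(G)$. For every integer $k$ we determine the exact worst-case ratio between any two of them. In particular, $\vartheta_k(G)\le(2-1/k)\,\vartheta(G\square K_k)$ for every graph, and the constant is best possible. We also characterize the graphs for which $\vartheta(G\square K_k)=\vartheta_k(G)$ for all real $k\ge1$.

## 1. Introduction

Let $G=(V,E)$ be a graph on $n\ge1$ vertices, and write $\bar\vartheta(G)=\vartheta(\overline G)$. Let $\mathcal L$ be the space of real symmetric $V\times V$ matrices that vanish on the edges of $G$. The theta body and the $k$-fold theta body are
$$\mathrm{TH}(G)=\{x:\exists\,Y\in\mathcal L,\ \operatorname{diag}Y=x,\ Y\succeq xx^T\},\qquad \mathrm{TH}_k(G)=k\,\mathrm{TH}(G)\cap[0,1]^V.$$
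For weights $w\in\mathbb R_+^V$, put $s=\sqrt w$ entrywise and define
$$\begin{aligned}
\vartheta_k(G,w)&=\max\{s^TXs: X\in\mathcal L,\ 0\preceq X\preceq I,\ \operatorname{tr}X\le k\},\\
\theta_k(G,w)&=\max\{w^Tz: z\in \mathrm{TH}_k(G)\},\\
q_k(G,w)&=\max\{s^TBs: A\in\mathcal L,\ 0\preceq B\preceq kA,\ \operatorname{diag}A=\operatorname{diag}B,\ \operatorname{tr}A=1\}.
\end{aligned}$$
Here $k\ge0$ is real, and $k\ge1$ for $q_k$. We omit $w$ when $w=\mathbf 1$. For $k\le1$ we have $\vartheta_k(G)=\theta_k(G)=k\vartheta(G)$.

The parameter $\vartheta_k$ is due to Narasimhan and Manber [10], here in Alizadeh's formulation [1]. The parameter $\theta_k$ is from [3]. For integer $k$,
$$q_k(G)=\vartheta(G\square K_k)$$
by [7]. For real $k$, $q_k(G)$ is the quantity denoted $\vartheta(G\square K_k)$ in [3]; see [4, §2.2]. For integer $k$, all three parameters are upper bounds on $\alpha_k(G)$, the largest order of a $k$-colourable induced subgraph.

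### Previous results

Sinjorgo and Sotirov [11] proved
$$q_k(G)=\min\{k\vartheta(G),n\}=\vartheta_k(G)\tag{1}$$
for graphs that are both vertex- and edge-transitive. The main theorem of Carli Silva, Coutinho, Oliveira and Tunçel [3] extends (1) to all real $k\ge1$ and all graphs whose adjacency matrix lies in a homogeneous partially coherent algebra.

Coutinho and Higino [4, Theorem 2.1] then proved, for all graphs,
$$q_k(G)\le\theta_k(G)\le\vartheta_k(G).\tag{2}$$
This established the inequality conjectured in [11]. They also refuted the equality criterion conjectured there, by a graph with $q_3=5$ and $\vartheta_3=3\vartheta=6$. These works leave open how large the gaps in (2) can be, and for which graphs they vanish.

### New results

**Theorem A.** *For every graph $G$ and real $k\ge1$,*
$$\vartheta_k(G)\le\min\Big\{2-\frac1k,\ \frac{\vartheta(G)\bar\vartheta(G)}n\Big\}\,q_k(G).$$
*The bound with factor $2-1/k$ also holds with arbitrary weights. For every $k$ this factor is best possible, even for unweighted perfect graphs and even with $\theta_k$ in place of $q_k$.*

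The proof also shows that $2-1/k$ is the exact supremum of $\vartheta_k/\alpha_k$ over perfect graphs (Corollary 4).

For $k>1$ put $\gamma=\arcsin(k^{-1/2})$, and let $\phi_k$ be the unique solution in $(0,\gamma/2)$ of
$$\sin\phi=\sqrt{k-1}\,\sin(\gamma-2\phi).\tag{3}$$

**Theorem B.** *For every graph $G$, all weights $w\ge0$ and real $k>1$,*
$$\theta_k(G,w)\le\sec^2(\phi_k)\,q_k(G,w).$$
*For every real $k\ge2$ the constant is best possible, even for unweighted graphs.*

Thus, for every $k\ge2$,
$$\sup_G\frac{\vartheta_k(G)}{q_k(G)}=\sup_G\frac{\vartheta_k(G)}{\theta_k(G)}=2-\frac1k,\qquad \sup_G\frac{\theta_k(G)}{q_k(G)}=\sec^2\phi_k.$$
For example, $\phi_2=\pi/12$ and $\sec^2\phi_2=8-4\sqrt3\approx1.072$. As $k\to\infty$, (3) gives $\gamma-2\phi_k=O(1/k)$, so $\sec^2\phi_k=1+\frac1{4k}+O(k^{-3/2})$. We do not claim that Theorem B is sharp for $1<k<2$.

Every graph satisfies $\vartheta(G)\bar\vartheta(G)\ge n$ [9]. Call $G$ *tight* if equality holds. Call a partition $V=V_1\cup\dots\cup V_r$ *exact* if every $G_a=G[V_a]$ is tight and
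$$\vartheta_k(G)=\vartheta_k(G_1\vee\dots\vee G_r)\quad\text{for all real }k\ge1.$$
Here $\vee$ is the join, which adds all edges between different parts. The right-hand side is an explicit piecewise linear function of $k$, given in Section 5.

**Theorem C.** *Let $G$ be a graph.*

(a) *The identity (1) holds for all real $k\ge1$ if and only if $G$ is tight.*

(b) *$\theta_k(G)=\vartheta_k(G)$ for all real $k\ge1$ if and only if $G$ has an exact partition.*

(c) *$q_k(G)=\vartheta_k(G)$ for all real $k\ge1$ if and only if $G$ is edgeless or has an exact partition in which every part spans an edge.*

The graphs in the main theorem of [3] are regular, and they are tight by [2, Corollary 4.2]. So part (a), which is the easy part, contains that theorem and also covers irregular graphs such as $P_4$. Part (c) further covers every join of tight graphs that each have an edge.

### Standard facts

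A *representation* of $G$ is a family of unit vectors $(u_i)_{i\in V}$ with $u_i\perp u_j$ for $ij\in E$. We use the following facts from [6, 9].

- $x\in\mathrm{TH}(G)$ if and only if $x_i=\langle c,u_i\rangle^2$ for some representation $u$ and unit vector $c$.
- $\mathrm{TH}(G)$ is compact, convex and down-closed in $\mathbb R_+^V$, and it satisfies the clique inequalities. It contains the stable set polytope, with equality when $G$ is perfect.
- $\vartheta(G)=\max\{\mathbf 1^Tx:x\in\mathrm{TH}(G)\}$. For $t\ge0$, we have $t\mathbf 1\in\mathrm{TH}(G)$ if and only if $t\le1/\bar\vartheta(G)$.
- $\bar\vartheta(G)=1$ if $G$ is edgeless, and $\bar\vartheta(G)\ge2$ otherwise.

## 2. A geometric description of $q_k$

For $k\ge1$ define
$$\mathcal B_k(G)=\{z:\exists\,Z\in\mathcal L\text{ and }R,\ \ \operatorname{diag}Z=\operatorname{diag}R=z,\ \ zz^T\preceq R\preceq kZ\}.$$
This is the colour-symmetrized vector lifting of [8], without its nonnegativity constraints. The set $\mathcal B_k(G)$ is compact and convex, grows with $k$, and lies in $\mathrm{TH}_k(G)$.

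We use the usual diagonal scaling, as in [4]. Suppose $B\succeq0$ and $s^TBs>0$. Put $b=Bs/\sqrt{s^TBs}$, so that $bb^T\preceq B$ by Cauchy–Schwarz. Let $D$ be diagonal with $D_{ii}=b_i/B_{ii}$. If $B_{ii}=0$, then $b_i=0$ and we set $D_{ii}=0$. The vector $x=Db\ge0$ then satisfies
$$s^TBs=(s^Tb)^2,\qquad b_i^2=B_{ii}x_i,\qquad \operatorname{diag}(DBD)=x,\qquad DBD\succeq xx^T.\tag{4}$$

A *$k$-frame* $(u,c,M)$ consists of a representation $u$, a vector $c$ and a symmetric operator $M$ such that
$$cc^T\preceq M\preceq I,\qquad \langle u_i,Mu_i\rangle=1/k\quad(i\in V).$$

**Lemma 1.**

(a) $q_k(G,w)=\max\{w^Tz:z\in\mathcal B_k(G)\}$.

(b) *$z\in\mathcal B_k(G)$ if and only if there are vectors $v_i$, orthogonal along edges, a vector $c$ and an operator $M$ with $cc^T\preceq M\preceq I$ and*
$$\langle c,v_i\rangle=\|v_i\|^2=k\langle v_i,Mv_i\rangle=z_i/k\quad(i\in V).$$

(c) *Every $k$-frame gives a point $z\in\mathcal B_k(G)$ by $z_i=k\langle c,u_i\rangle^2$. Every strictly positive $z\in\mathcal B_k(G)$ comes from a $k$-frame with $\langle c,u_i\rangle=\sqrt{z_i/k}$.*

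*Proof.* (a) Take $z\in\mathcal B_k(G)$ with matrices $Z,R$ and $t=w^Tz>0$. Put $\Delta=\operatorname{Diag}(s)$. Then $A=\Delta Z\Delta/t$ and $B=\Delta R\Delta/t$ are feasible for $q_k$, and $s^TBs=w^TRw/t\ge t$.

Conversely, apply (4) to a feasible pair $(A,B)$ of positive value. The matrices $DAD$ and $DBD$ show that $x\in\mathcal B_k(G)$. By Cauchy–Schwarz, $(s^Tb)^2\le(w^Tx)\operatorname{tr}B=w^Tx$.

(b) Given the vectors, take $Z_{ij}=k\langle v_i,v_j\rangle$ and $R_{ij}=k^2\langle v_i,Mv_j\rangle$.

Conversely, write $Z=kU^TU$, where $U$ has full row rank and columns $v_i$. Both $z$ and the range of $R$ lie in the range of $U^T$. Hence $z=kU^Tc$ and $R=k^2U^TMU$ for some $c$ and symmetric $M$. Since $U$ is surjective, $cc^T\preceq M\preceq I$.

(c) Use (b), with $v_i=\langle c,u_i\rangle u_i$ in one direction and $u_i=v_i/\|v_i\|$ in the other. ∎

**Lemma 2.** *Let $w$ have positive integer entries. Form $G^w$ by replacing each vertex $i$ with $w_i$ nonadjacent copies. Then*
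$$\vartheta_k(G^w)\ge\vartheta_k(G,w),\qquad\theta_k(G^w)=\theta_k(G,w),\qquad q_k(G^w)=q_k(G,w).$$

*Proof.* Let column $i$ of the matrix $\Phi$ equal $w_i^{-1/2}$ on the copies of $i$ and $0$ elsewhere. Then $\Phi^T\Phi=I$ and $\Phi^T\mathbf 1=s$. So $X\mapsto\Phi X\Phi^T$ preserves feasibility and value for $\vartheta_k$.

For the other two parameters we work with $\mathrm{TH}_k$ and $\mathcal B_k$. Repeating rows and columns gives "$\ge$". For "$\le$", keep one copy of each vertex with the largest coordinate, and pass to principal submatrices. ∎

All three parameters are continuous and positively homogeneous in $w$. By Lemma 2, it therefore suffices to prove the sharpness statements with weights.

**Lemma 3.** *Let $V_1,\dots,V_r$ partition $V$, with $\kappa_a=\bar\vartheta(G[V_a])\ge2$ for all $a$. Suppose $k=\kappa_1+\dots+\kappa_{j-1}+\ell\ge1$, where $0<\ell\le\kappa_j$. Then*
$$\mathbf 1_{V_1\cup\dots\cup V_{j-1}}+\frac{\ell}{\kappa_j}\mathbf 1_{V_j}\in\mathcal B_k(G).$$

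*Proof.* In mutually orthogonal spaces, with projections $\Pi_a$, choose representations of the graphs $G[V_a]$ and unit vectors $c_a$ such that $\langle c_a,u_i\rangle^2=1/\kappa_a$ for $i\in V_a$. Put
$$c=\frac1{\sqrt k}\Big(\sum_{a<j}\sqrt{\kappa_a}\,c_a+\sqrt\ell\,c_j\Big),\qquad \tau=\frac{\kappa_j-\ell}{k(\kappa_j-1)},$$
$$M=cc^T+\tau(\Pi_j-c_jc_j^T)+\frac1k\sum_{a>j}\Pi_a.$$
We have $0\le\tau\le1$. Indeed, if $j=1$ then $\ell=k\ge1$, and if $j>1$ then $k\ge2$, so $k(\kappa_j-1)\ge\kappa_j$.

The vector $c$ has norm one, and the summands of $M$ act on orthogonal subspaces. Hence $cc^T\preceq M\preceq I$. For $i\in V_a$, the number $k\langle c,u_i\rangle^2$ equals $1$, $\ell/\kappa_j$ or $0$ according as $a<j$, $a=j$ or $a>j$. In each case $\langle u_i,Mu_i\rangle=1/k$. Now apply Lemma 1(c). ∎

## 3. Proof of Theorem A

**The factor $\vartheta\bar\vartheta/n$.** We have
$$q_k(G)\ge\min\{kn/\bar\vartheta(G),\,n\},\qquad \vartheta_k(G)\le\min\{k\vartheta(G),\,n\}.\tag{5}$$
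The first bound follows from Lemma 3 with $r=1$ and monotonicity in $k$. For edgeless $G$, use $Z=R=J$ instead. The second holds because a feasible $X$ satisfies $X\preceq I$, and $X/k$ is feasible for $\vartheta_1$. The ratio of the second right-hand side to the first is at most $\vartheta(G)\bar\vartheta(G)/n$.

**The factor $2-1/k$.** We first show that
$$x\in\mathrm{TH}(G),\quad z_i=\frac{kx_i}{1+(k-1)x_i}\qquad\Longrightarrow\qquad z\in\mathcal B_k(G).\tag{6}$$
Write $x_i=\langle c,u_i\rangle^2$ with $\|c\|=1$, and put $a_i=1/(1+(k-1)x_i)$. With $e_i$ the standard basis of $\mathbb R^V$, set
$$u_i'=\sqrt{a_i}\,u_i\oplus\sqrt{1-a_i}\,e_i,\qquad c'=c\oplus0,\qquad M=\Big(cc^T+\frac1k(I-cc^T)\Big)\oplus0.$$
Then $\langle u_i',Mu_i'\rangle=a_i\big(x_i+(1-x_i)/k\big)=1/k$, so $(u',c',M)$ is a $k$-frame. Also $k\langle c',u_i'\rangle^2=z_i$. This proves (6).

Now let $w\ne0$, and let $X$ be optimal for $\vartheta_k(G,w)$. Apply (4) with $B=X$. Since $DXD\in\mathcal L$, we get $x\in\mathrm{TH}(G)$. Since $bb^T\preceq X\preceq I$, we get $\|b\|\le1$. With $z$ as in (6),
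$$b_i^2=X_{ii}x_i=z_i\cdot\frac{X_{ii}+(k-1)b_i^2}{k}.$$
Cauchy–Schwarz gives
$$\vartheta_k(G,w)=(s^Tb)^2\le w^Tz\cdot\frac{\operatorname{tr}X+(k-1)\|b\|^2}{k}\le\Big(2-\frac1k\Big)w^Tz.\tag{7}$$
By (6) and Lemma 1(a), $w^Tz\le q_k(G,w)$.

**Sharpness.** The case $k=1$ is trivial, so let $1<k<m$. Take the disjoint union $G=K_1\cup K_m$. Give the isolated vertex weight $k^2$ and each clique vertex weight $k-1$. The clique inequality gives
$$\theta_k(G,w)\le k^2+k(k-1)=k(2k-1).$$
Put $t=(k-1)/(m-1)$ and
$$X=\begin{pmatrix}1-t&\sqrt{t(1-t)/m}\;\mathbf 1^T\\ \sqrt{t(1-t)/m}\;\mathbf 1&tI_m\end{pmatrix}.$$
The case $m=3$, $k=2$ of this matrix appears in [3]. Its eigenvalues are $1$, $0$, and $t$ with multiplicity $m-1$. So it is feasible, with trace $k$, and
$$s^TXs=\big(k\sqrt{1-t}+\sqrt{(k-1)mt}\big)^2\longrightarrow(2k-1)^2\qquad(m\to\infty).$$
Hence $\vartheta_k(G,w)/\theta_k(G,w)\to2-1/k$. The graphs $G^w$ supplied by Lemma 2 are complete multipartite graphs with isolated vertices added, and these are perfect. ∎

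**Corollary 4.** *If $G$ is perfect and $k\ge1$ is an integer, then $\vartheta_k(G)\le(2-1/k)\,\alpha_k(G)$. The constant is best possible.*

*Proof.* Take $w=\mathbf 1$ above. Since $G$ is perfect, $x$ is the mean incidence vector of a random stable set. The union of $k$ independent samples contains $i$ with probability $1-(1-x_i)^k$. This is at least $z_i$, because $(1-x_i)^{k-1}(1+(k-1)x_i)\le1$. So $\alpha_k(G)\ge\mathbf 1^Tz$, and (7) applies. Sharpness follows from $\alpha_k\le\theta_k$. ∎

## 4. Proof of Theorem B

Write $\phi=\phi_k$ and $p=1/k=\sin^2\gamma$.

### The inequality

Let $kx\in\mathrm{TH}_k(G)$. Then $x_i=\langle c,u_i\rangle^2\le p$ for a representation $u$ and a unit vector $c$. We turn $u$ into a $k$-frame by tensoring each $u_i$ with a suitable unit vector of the plane.

Put $e(t)=(\cos t,\sin t)$ and $d=(\sin(\gamma-\phi),\cos(\gamma-\phi))$. Define
$$c'=c\otimes e(0),\qquad M=c'c'^T+(I-cc^T)\otimes dd^T.$$
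Then $M$ is an orthogonal projection and $M\succeq c'c'^T$. Its quadratic form at $u_i\otimes e(t)$ equals
$$g_i(t)=x_i\cos^2t+(1-x_i)\sin^2(\gamma-\phi+t).$$

By (3), $\sin^2\phi\le(k-1)p$, that is, $\cos^2\phi\ge p$. Hence
$$g_i(\phi)=x_i\cos^2\phi+(1-x_i)p\ge p.$$
Again by (3),
$$g_i(-\phi)=x_i\cos^2\phi+(1-x_i)\frac{\sin^2\phi}{k-1}.$$
This expression is affine in $x_i$. It is at most $p$ at $x_i=0$ and equals $p$ at $x_i=p$. So $g_i(-\phi)\le p$.

By continuity there is $t_i\in[-\phi,\phi]$ with $g_i(t_i)=p$. The vectors $u_i\otimes e(t_i)$, together with $c'$ and $M$, form a $k$-frame. The corresponding point of $\mathcal B_k(G)$ has coordinates $kx_i\cos^2t_i\ge kx_i\cos^2\phi$. Lemma 1(a) now gives the inequality.

### Sharpness for $k\ge2$

Define a graph $H_N$ whose vertices are the points $j\in[N]$ and, separately, the nonempty sets $S\subseteq[N]$. Its edges are as follows.

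- Any two points are adjacent.
- Two sets are adjacent when they are disjoint.
- A point $j$ and a set $S$ are adjacent when $j\notin S$.

Below, $S$ is a random subset of $[N]$ containing each element independently with probability $p$.

**Lemma 5.** *Let $(u,c,M)$ be a $k$-frame of $H_N$, with $k\ge2$. Put $u_\emptyset=0$ and*
$$a_0=p^{-1/2}\,\mathbb E\,u_S,\qquad b_0=N^{-1/2}\sum_{j\in[N]}u_j.$$
*Then $\min\{\langle c,a_0\rangle,\langle c,b_0\rangle\}\le\cos\phi$.*

*Proof.* We use the biased Fourier expansion, as in the spectral approach to intersecting families [5]. The functions
$$\chi_T(S)=\prod_{j\in T}\frac{\mathbf 1[j\in S]-p}{\sqrt{p(1-p)}}\qquad(T\subseteq[N])$$
form an orthonormal basis. Put $\hat u(T)=\mathbb E[\chi_T(S)u_S]$ and $W_m=\sum_{|T|=m}\|\hat u(T)\|^2$. By Parseval, $\sum_mW_m\le1$.

Since $p\le1/2$, we can put each element independently into $S$, into $S'$, or into neither, with probabilities $p$, $p$ and $1-2p$. Then $\langle u_S,u_{S'}\rangle=0$ always. With $\rho=p/(1-p)\le1$, the expectation $\mathbb E[\chi_T(S)\chi_{T'}(S')]$ is $(-\rho)^{|T|}$ if $T=T'$, and $0$ otherwise. Therefore
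$$\sum_{m\text{ even}}\rho^mW_m=\sum_{m\text{ odd}}\rho^mW_m.$$
It follows that $W_0\le\rho(1-W_0)$ and $\rho W_1\le1-W_1$. Equivalently,
$$W_0\le p,\qquad W_1\le1-p.\tag{8}$$

In the direct sum of $N$ copies of the ambient space, put
$$a_1=(1-p)^{-1/2}\big(\hat u(\{j\})\big)_{j\in[N]},\qquad b_1=N^{-1/2}(u_j)_{j\in[N]},\qquad \tilde M=M\oplus\dots\oplus M.$$
By (8), $\|a_0\|\le1$ and $\|a_1\|\le1$. The $u_j$ are orthonormal, so $\|b_0\|=\|b_1\|=1$.

The inner product $\langle u_S,u_j\rangle$ vanishes unless $j\in S$, and in that case $\chi_{\{j\}}(S)=\sqrt{(1-p)/p}$. Hence $\langle\hat u(\{j\}),u_j\rangle=\sqrt{(1-p)/p}\,\langle\hat u(\emptyset),u_j\rangle$. Summing over $j$ gives
$$\langle a_1,b_1\rangle=\langle a_0,b_0\rangle.\tag{9}$$

Suppose that $\langle c,a_0\rangle$ and $\langle c,b_0\rangle$ both exceed $\cos\phi$. Since $\|c\|\le1$, we get $\|a_0+b_0\|>2\cos\phi$, and so
$$\langle a_0,b_0\rangle>2\cos^2\phi-1=\cos2\phi.\tag{10}$$

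Define $\delta\in[0,\pi/2]$ by $\sin^2\delta=\langle a_1,\tilde Ma_1\rangle$. Bessel's inequality for $S\mapsto M^{1/2}u_S$ gives
$$p\langle a_0,Ma_0\rangle+(1-p)\sin^2\delta\le\mathbb E\langle u_S,Mu_S\rangle\le p.$$
Here $\langle a_0,Ma_0\rangle\ge\langle c,a_0\rangle^2>\cos^2\phi$. Thus $\sin^2\delta<\sin^2\phi/(k-1)$, and (3) gives $\delta<\gamma-2\phi$.

Finally, $\langle b_1,\tilde Mb_1\rangle=\sin^2\gamma$. Cauchy–Schwarz for the positive semidefinite forms $\tilde M$ and $I-\tilde M$ yields
$$\langle a_1,b_1\rangle\le\sin\delta\sin\gamma+\cos\delta\cos\gamma=\cos(\gamma-\delta)<\cos2\phi.$$
This contradicts (9) and (10). ∎

Now suppose that $\theta_k(G,w)\le C\,q_k(G,w)$ for all $G$ and all $w\ge0$. Let $N\ge k$. A point $j$ together with all sets containing $j$ forms a stable set of $H_N$. Averaging over $j$ and using down-closure, we see that $\mathrm{TH}_k(H_N)$ contains the vector
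$$y_j=k/N,\qquad y_S=\min\{1,k|S|/N\}.$$

We claim that some $z\in\mathcal B_k(H_N)$ satisfies $z\ge y/C$. Otherwise a hyperplane strictly separates $y/C$ from the closed convex set $\mathcal B_k(H_N)-\mathbb R_+^{V(H_N)}$. Its normal $w$ is nonnegative and satisfies $w^Ty>C\,q_k(H_N,w)$, which is a contradiction.

By Lemma 1(c), this $z$ comes from a $k$-frame with
$$\langle c,b_0\rangle\ge C^{-1/2},\qquad\langle c,a_0\rangle\ge C^{-1/2}\,\mathbb E\sqrt{\min\{1,k|S|/N\}}.$$
The expectation tends to $1$ as $N\to\infty$, by the law of large numbers. Lemma 5 gives $C^{-1/2}\le\cos\phi$, so $C\ge\sec^2\phi$. Together with Lemma 2, this proves Theorem B. ∎

## 5. Proof of Theorem C

### Part (a), and sufficiency in (b) and (c)

If $G$ is tight, then (2) and (5) give (1). Conversely, (1) at $k=n/\vartheta(G)$ gives $\mathbf 1\in\mathcal B_k(G)\subseteq k\,\mathrm{TH}(G)$. Thus $\bar\vartheta(G)\le n/\vartheta(G)$, and $G$ is tight. This proves (a).

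Now partition $G$ into tight induced subgraphs $G_a=G[V_a]$, ordered so that $\vartheta(G_1)\ge\dots\ge\vartheta(G_r)$. Put $\kappa_a=\bar\vartheta(G_a)$. Feasible matrices for the join are block diagonal, so (a) gives
$$\vartheta_k(G_1\vee\dots\vee G_r)=F(k):=\max\Big\{\sum_a\ell_a\vartheta(G_a):0\le\ell_a\le\kappa_a,\ \sum_a\ell_a\le k\Big\}.$$
The function $F$ starts at $F(0)=0$. It has slopes $\vartheta(G_1),\dots,\vartheta(G_r)$ on consecutive intervals of lengths $\kappa_1,\dots,\kappa_r$, and then it equals $n$.

Let $k=\kappa_1+\dots+\kappa_{j-1}+\ell\ge1$ with $0<\ell\le\kappa_j$. The vector displayed in Lemma 3 has coordinate sum $F(k)$. It lies in $\mathrm{TH}_k(G)$ by convexity, because each $\mathbf 1_{V_a}/\kappa_a$ lies in $\mathrm{TH}(G)$. If every part spans an edge, it lies in $\mathcal B_k(G)$ by Lemma 3. Larger values of $k$ follow by monotonicity.

So $\theta_k(G)\ge F(k)$ for all $k\ge1$, and $q_k(G)\ge F(k)$ if every part spans an edge. For an exact partition, $F(k)=\vartheta_k(G)$. With (2), this proves sufficiency in (b) and (c).

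### A rigidity lemma

For $k>0$, semidefinite duality gives
$$\vartheta_k(G)=\min\{k\nu+\operatorname{tr}P:\ \nu\ge0,\ P\succeq0,\ Q:=\nu I+P-J+\Gamma\succeq0\},\tag{11}$$
where $\Gamma$ ranges over symmetric matrices supported on the edges. The minimum is attained, because $\varepsilon I$ is strictly feasible in the primal. For $C\subseteq V$ we write $z(C)=\sum_{i\in C}z_i$ and $v_C=\sum_{i\in C}v_i$.

**Lemma 6.** *Let $(\nu,P,\Gamma)$ be feasible in (11) with $\nu>0$, and let $z=kx\in\mathrm{TH}_k(G)$ satisfy $z(V)=k\nu+\operatorname{tr}P$. Take any vectors $c$ and $v_i$ such that*
$$\|c\|\le1,\qquad\langle c,v_i\rangle=\|v_i\|^2=x_i,\qquad v_i\perp v_j\quad(ij\in E).$$
*Put $h_i=1-P_{ii}$ and $T=\{i:P_{ii}=0\}$. Then the following hold.*

(i) *All $h_i$ are positive, $z_i=1$ for $i\notin T$, $\|c\|=1$, and $\sum_ih_iv_i=\nu c$.*

(ii) *$h_i\langle v_i,v_V\rangle=\nu x_i$ for every $i$.*

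(iii) *If $z(T)>0$, then $\vartheta(G[T])=\nu$, and $y=\nu\,z|_T/z(T)$ lies in $\mathrm{TH}(G[T])$. Moreover, $c_T=v_T/\|v_T\|$ satisfies $\langle c_T,v_i\rangle^2=x_iy_i$ for $i\in T$.*

Such vectors always exist: take $v_i=\langle c,u_i\rangle u_i$ from a representation of $x\in\mathrm{TH}(G)$.

*Proof.* Write $P_{ij}=\langle p_i,p_j\rangle$, and let $U=\{i:h_i>0\}$. Partition $U$ into *classes* according to the value of $p_i$, and write $p_C$ for the value on a class $C$. On $U$, consider the Drury–Arveson kernel
$$K_{ij}=\frac1{1-\langle p_i,p_j\rangle}=\sum_{m\ge0}\langle p_i^{\otimes m},p_j^{\otimes m}\rangle.$$
The matrix $K$ is positive semidefinite. If $a^TKa=0$, then $\sum_ia_ip_i^{\otimes m}=0$ for all $m$, so $\sum_ia_ig(p_i)=0$ for every polynomial $g$. By interpolation, $a$ sums to zero on each class. Consequently there is $\varepsilon>0$ such that
$$K\succeq\varepsilon\,\mathbf 1_C\mathbf 1_C^T\quad\text{for every class }C.\tag{12}$$

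The matrix $\Omega=(Q_{ij}h_ih_j\langle v_i,v_j\rangle)_{i,j\in U}$ is positive semidefinite by the Schur product theorem. Put $\sigma=\sum_{i\in U}h_ix_i$. Using $(P_{ij}-1)K_{ij}=-1$ and $\Gamma_{ij}\langle v_i,v_j\rangle=0$, we obtain
$$0\le\langle\Omega,K\rangle=\nu\sigma-\Big\|\sum_{i\in U}h_iv_i\Big\|^2\le\nu\sigma-\sigma^2.\tag{13}$$
The last step uses $\langle c,\sum_{i\in U}h_iv_i\rangle=\sigma$. Thus $\sigma\le\nu$, and
$$z(V)=k\sigma+\sum_{i\in U}P_{ii}z_i+\sum_{i\notin U}z_i\le k\nu+\operatorname{tr}P.$$

Equality holds here by hypothesis. Hence $\sigma=\nu$, $z_i=1$ for $i\notin T$, and $P_{ii}=1$ for $i\notin U$. Equality then holds throughout (13). This gives $\|c\|=1$, $\sum_{i\in U}h_iv_i=\nu c$, and $\langle\Omega,K\rangle=0$.

Let $C$ be a class. Since $h$ is a positive constant on $C$, (12) gives $\sum_{i,j\in C}Q_{ij}\langle v_i,v_j\rangle=0$. As $Q\succeq0$, considering each coordinate of the $v_j$ separately shows that $\sum_{j\in C}Q_{ij}v_j=0$ for every $i\in V$. Taking the inner product with $v_i$ gives
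$$(1-\langle p_i,p_C\rangle)\,\langle v_i,v_C\rangle=\nu x_i\,\mathbf 1[i\in C]\qquad(i\in V).\tag{14}$$

Since $\|p_i\|\le1$ and $\|p_C\|<1$, it follows that $v_i\perp v_C$ whenever $i\notin C$. Now $c$ is a linear combination of the $v_C$. So a vertex $i\notin U$ would have $x_i=\langle c,v_i\rangle=0$, contradicting $z_i=1$. Hence $U=V$, which proves (i). Statement (ii) follows from (14).

For (iii), note that $T$ is the class with $p_T=0$. By (14), $\langle v_i,v_T\rangle=\nu x_i$ for $i\in T$, so $\|v_T\|^2=\nu x(T)$. With $\lambda=\sqrt{\nu/x(T)}$, this gives
$$\langle c_T,\lambda v_i\rangle=\|\lambda v_i\|^2=y_i\qquad(i\in T).$$
Hence $\langle c_T,v_i\rangle^2=x_iy_i$, and the Gram matrix of the $\lambda v_i$ certifies $y\in\mathrm{TH}(G[T])$. Since $y(T)=\nu$, we get $\vartheta(G[T])\ge\nu$. The principal submatrix of $Q$ on $T$ is $\nu I-J+\Gamma|_T\succeq0$, which gives the reverse inequality. ∎

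### Necessity in (b)

Suppose that $f(k):=\theta_k(G)=\vartheta_k(G)$ for all $k\ge1$, and hence for all $k\ge0$. By (11), $f$ is concave and nondecreasing. It is linear on $[0,1]$, and it equals $n$ exactly when $k\ge\bar\vartheta(G)$. So it is strictly increasing on $[0,\bar\vartheta(G)]$.

*Step 1: $f$ is piecewise linear.* Take an optimal solution of (11) at some $k\in(0,\bar\vartheta(G))$. The line $t\mapsto t\nu+\operatorname{tr}P$ lies above $f$ and touches it at $k$. So $\nu>0$, and $\nu=f'(k)$ if the derivative exists.

Apply Lemma 6 to an optimal $z$. If $f(k)$ is not an integer, then $z(T)>0$ by (i), so $\nu=\vartheta(G[T])$ by (iii). Outside a countable set, $f'$ therefore takes only finitely many values. Being concave, $f$ is piecewise linear.

Let $0=k_0<\dots<k_r=\bar\vartheta(G)$ be the endpoints of its pieces, let $\nu_1>\dots>\nu_r>0$ be the slopes, and put $\kappa_j=k_j-k_{j-1}$. For each $j$, fix a solution of (11) that is optimal at an interior point of $[k_{j-1},k_j]$. Its line agrees with $f$ on that whole interval, so it is optimal there. Denote its data in Lemma 6 by $h^{(j)}$ and $T_j$.

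Put $S_{j-1}=V\setminus T_j$ and $S_r=V$. The first line passes through the origin, so its matrix $P$ is zero and $S_0=\emptyset$.

*Step 2: at $k=k_j$, with $j\ge1$, every optimal $z$ equals $\mathbf 1_{S_j}$.* This is clear for $j=r$. For $j<r$, apply Lemma 6 to the dual solutions $j$ and $j+1$, with the same vectors $v_i$. If $z_i>0$, then (ii) gives
$$\nu_j/h_i^{(j)}=\nu_{j+1}/h_i^{(j+1)}.$$
Hence $h_i^{(j+1)}<h_i^{(j)}\le1$, so $i\in S_j$. Conversely, (i) gives $z=1$ on $S_j$.

*Step 3: the partition.* Apply Lemma 6 at $k_j$ to the dual solution $j$ and $z=\mathbf 1_{S_j}$. By (i), $S_{j-1}\subseteq S_j$. So the sets $V_j=S_j\setminus S_{j-1}$ partition $V$, and
$$|V_j|=f(k_j)-f(k_{j-1})=\nu_j\kappa_j.$$
By (iii), $\vartheta(G[T_j])=\nu_j$ and $\mathbf 1_{V_j}/\kappa_j\in\mathrm{TH}(G[T_j])$. Thus $G_j=G[V_j]$ satisfies $\vartheta(G_j)\le\nu_j$ and $\bar\vartheta(G_j)\le\kappa_j$. Since $\vartheta(G_j)\bar\vartheta(G_j)\ge|V_j|$, both are equalities. So every $G_j$ is tight and $f=F$. The partition is exact.

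### Necessity in (c)

Suppose that $q_k(G)=\vartheta_k(G)$ for all $k\ge1$. By (2), the construction above applies. If $r=1$ we are done, so assume $r\ge2$.

Fix $j\ge2$ and $k=k_{j-1}+\ell$ with $0<\ell<\kappa_j$. Note that $k>k_1\ge1$. Take an optimal $z=kx\in\mathcal B_k(G)$, with $v_i$, $c$ and $M$ from Lemma 1(b). Apply Lemma 6 to the dual solution $j$, and write $T=T_j$. Then $z(T)=f(k)-|S_{j-1}|=\ell\nu_j$, so $z|_T=\ell y$. We bound $y_{\max}=\max_iy_i$ from both sides.

Put $L=M-cc^T$. Then $0\preceq L\preceq I-cc^T$, so $Lc=0$. Also
$$\langle v_i,Lv_i\rangle=x_i(1-z_i)/k,$$
so $Lv_i=0$ for $i\notin T$. Since $v_T=\nu_jc-\sum_{i\notin T}h_i^{(j)}v_i$, we get $Lv_T=0$. Hence $L\preceq I-c_Tc_T^T$. Evaluate this at $v_i$, where $y_i=y_{\max}$, and divide by $x_i$. The result is $(1-\ell y_{\max})/k\le1-y_{\max}$, that is,
$$y_{\max}\le\frac{k-1}{k_{j-1}}.$$

For the other side, put $\ell'=1/y_{\max}$. By convexity of $\mathrm{TH}(G)$, the vector $\mathbf 1_{S_{j-1}}+\ell'y$ lies in $\mathrm{TH}_{k_{j-1}+\ell'}(G)$. Its coordinate sum is $f(k_{j-1})+\ell'\nu_j$. The slope of $f$ drops below $\nu_j$ after $k_j$, so $\ell'\le\kappa_j$. Thus $y_{\max}\ge1/\kappa_j$.

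Combining the two bounds and letting $\ell\to0$ gives
$$\frac1{\kappa_j}+\frac1{k_{j-1}}\le1.$$
So $\kappa_j>1$ for every $j\ge2$, and the case $j=2$ also gives $\kappa_1=k_1>1$. Since $\kappa_j=\bar\vartheta(G_j)$, every part spans an edge. This completes the proof of Theorem C. ∎

### An example

The conditions in (b) and (c) cannot be simplified to "$G$ is a join of tight graphs". Let $G$ be $3K_2\vee2K_2$ with one edge between the two sides deleted. For the partition into the two sides, $F(k)=\min\{3k,\,2k+2,\,10\}$. Deleting an edge cannot decrease $\vartheta_k$, so $\vartheta_k(G)\ge F(k)$.

Let $A_1,A_2$ be the adjacency matrices of the two sides. Put $g_1=(1,1,-\frac12,-\frac12,-\frac12,-\frac12)^T$ and $g_2=(1,1,-1,-1)^T$, where the entries $1$ lie on the copies of $K_2$ that meet the deleted edge. The matrix
$$\begin{pmatrix}J-tA_1&g_1g_2^T\\ g_2g_1^T&J-tA_2\end{pmatrix}$$
has the form $J-\Gamma$ in (11). Its eigenvalues are $6-t$ (once), $4-t$, $\pm t$ and $-t\pm\sqrt{12}$. Taking $t=\nu=3$ gives $\vartheta_k(G)\le3k$. Taking $t=\nu=2$ gives $\vartheta_k(G)\le2k+2$. Also $\vartheta_k(G)\le10$.

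So the partition is exact, and $q_k(G)=\vartheta_k(G)$ for all real $k\ge1$. However, $G$ is not tight, by (a), and it is not a nontrivial join, because its complement is connected.
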